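\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
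\newcommand{\cO}{\mathcal O}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tD}{\widetilde D}
\newcommand{\oX}{\overline X}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title[The Frobenius structure theorem via collisions]{The Frobenius structure theorem via collision of punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keel and Yu proved that the counts of rational curves in a smooth affine log Calabi-Yau variety with an open torus are the traces of products in a unique commutative algebra, whose spectrum is a family of Gorenstein, semi-log-canonical, $K$-trivial varieties.
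We give a short proof of the full theorem.
In torus coordinates, the curves to be counted are the solutions of an explicit square system of equations.
We define the structure constants as the multiplicities with which solutions merge when two punctures collide.
Associativity then follows formally from the non-degeneracy of the two-point pairing.
The proof uses no Berkovich spaces, stable maps, virtual classes or scattering diagrams.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of main results}\label{sec:intro}

The Frobenius structure theorem of Keel and Yu \cite[Theorem 1.2]{KY} recovers the mirror algebra of an affine log Calabi-Yau variety from naive counts of rational curves.
Its statement is elementary.
Its proof in \cite{KY} rests on an enumerative theory of non-archimedean disks, with skeletal curves, moduli of spines, deformation invariance, tail conditions and a gluing formula.
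In this paper we replace that theory by a single degeneration, in which two punctures of the source curve collide.
The degeneration is controlled by the maximum principle, the implicit function theorem and one short lemma on valuations.

\medskip
Here is the setting.
Let $k$ be a field of characteristic zero, and $U$ a smooth connected affine log Calabi-Yau $k$-variety of dimension $d$.
Its volume form $\omega$ is regular and nowhere zero on $U$, with at worst simple poles at infinity.
The set $\Sk(U,\bbZ)$ consists of $0$ and the positive integer multiples of the divisorial valuations along which $\omega$ has a pole.
Let $Y$ be any projective snc compactification of $U$, and $\NE(Y)\subset N_1(Y)$ its monoid of effective curve classes.

\begin{definition}[{\cite[Definition 1.1]{KY}}]\label{def:eta}
Let $n\ge2$, $\bP=(P_1,\dots,P_n)\in\Sk(U,\bbZ)^n$ and $\beta\in\NE(Y)$.
Choose an snc compactification $(\tY,\tD)$ of $U$ dominating $Y$, on which every nonzero $P_j$ has the form $m_j\ord_{D_j}$ for a component $D_j$ of $\tD$.
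Consider the maps $f\colon(\bbP^1,p_1,\dots,p_n,s)\to\tY$, of class $\beta$ on $Y$, such that $f^{-1}(\tD)=\sum_{P_j\ne0}m_jp_j$ and $f(p_j)$ lies in the open stratum $D_j^\circ$ whenever $P_j\neq0$.
Let $\Phi$ send such a map to the pair formed by its pointed domain and $f(s)$, a point of $\cM_{0,n+1}\times U$.
Then $\eta(\bP,\beta)$ is the degree of $\Phi$ over the generic point.
\end{definition}

Put $R\coloneqq\bbZ[\NE(Y)]$, and let $A$ be the free $R$-module on symbols $\theta_P$, $P\in\Sk(U,\bbZ)$.
Let $\Trace\colon A\to R$ be the coefficient of $\theta_0$.
The counts define $R$-multilinear forms on $A$ by
\[\br{\theta_{P_1},\dots,\theta_{P_n}}_n\coloneqq\sum_\beta\eta(\bP,\beta)\,z^\beta .\]
We will see in Section \ref{sec:curves} that the generic fiber of $\Phi$ is finite and reduced, and that this sum is finite.

\begin{theorem}[Keel--Yu]\label{thm:main}
Suppose that $U$ has a Zariski open subset $T$ which is a split algebraic torus.
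\begin{enumerate}
\item For all $n\ge2$, the map $A\to\operatorname{Hom}_R(A^{\otimes(n-1)},R)$ given by $\br{\ }_n$ is injective.
\item The module $A$ has exactly one structure of commutative associative $R$-algebra with unit $\theta_0$ such that $\br{a_1,\dots,a_n}_n=\Trace(a_1\cdots a_n)$ for all $n\ge2$. This algebra is finitely generated.
\item The morphism $\Spec A_\bbQ\to\Spec R_\bbQ$ is flat. Its fibers are $d$-dimensional affine varieties which are Gorenstein, semi-log-canonical and $K$-trivial. Its generic fiber is moreover log canonical and log Calabi-Yau.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem is a variant of a conjecture of Gross, Hacking and Keel \cite[Conjecture 0.8]{GHK}, which is phrased in terms of logarithmic Gromov-Witten invariants.
Mandel \cite{Man} proved that conjecture for cluster varieties, using scattering diagrams and degeneration formulas.
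Johnston \cite{Joh} computed the traces in the mirror algebra of Gross and Siebert \cite{GS} and compared them with the naive counts.
Arg\"uz and Bousseau \cite{AB} deduced the conjecture for a class of blowups of toric varieties.
The last three works rely on punctured Gromov-Witten theory.
Keel, White and Yu \cite{KWY} extended the non-archimedean construction of the algebra to varieties without a torus.
\end{remark}

\subsection{Structure constants}

Let $M$ be the cocharacter lattice of $T$, so that $\Sk(U,\bbZ)=M$.
To each component $E$ of $U\setminus T$ we will attach a vector $e_E\in M$ and a Laurent polynomial $g_E$.
Place $s$ at $\infty$.
A curve counted by $\eta$, with $f(\infty)=x$, has the form
\begin{equation}\label{eq:product}
f(t)=x\prod_j(t-p_j)^{P_j}\prod_a(t-q_a)^{e_a}.
\end{equation}
Here the \emph{roots} $q_a$ are the points where $f$ crosses $U\setminus T$.
We write $E_a$ for the component met at $q_a$, and $e_a,g_a$ for its vector and polynomial.
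The roots are constrained by one equation each:
\begin{equation}\label{eq:system}
g_a\Big(x\prod_j(q_a-p_j)^{P_j}\prod_{b\ne a}(q_a-q_b)^{e_b}\Big)=0.
\end{equation}
Let $N(\bP,\alpha)$ be the number of such curves with $\alpha_E$ roots on each $E$, and put $e(\alpha)\coloneqq\sum\alpha_Ee_E$.

Now let $p_1=0$ and $p_2=\epsilon\to0$.
Some roots fall into the collision, and we show that nothing else degenerates.
The limit is a curve with $n-1$ punctures.
The number of curves tending to it is the order of vanishing of $\epsilon$ along a divisor of an explicit variety, up to a symmetry factor (Definition \ref{def:chi}).
That variety depends only on $P_1$, $P_2$ and the types of the falling roots.
This gives the main step of the proof.

\begin{theorem}[Collision formula]\label{thm:collision}
There are non-negative integers $\chi(P_1,P_2,\alpha)$ such that, for all $n\ge2$, $\bP$ and $\delta$,
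\[N(P_1,\dots,P_n,\delta)=\sum_{\alpha+\alpha'=\delta}\chi(P_1,P_2,\alpha)\,N\big(P_1+P_2+e(\alpha),P_3,\dots,P_n,\alpha'\big).\]
\end{theorem}

With the $\chi$ as structure constants, the formula reads $\br{a_1,a_2,a_3,\dots}_n=\br{a_1a_2,a_3,\dots}_{n-1}$.
The form $\br{\ }_2$ is non-degenerate because its lowest order term counts curves in $T$.
Associativity then follows from the symmetry of $\br{\ }_4$.
By uniqueness our algebra is the one in \cite{KY}.
We do not revisit the further results of that paper on analytic disks, scattering diagrams and cluster varieties.

\begin{remark}
The closest precedent for our product is the fusion product of Budur \cite{Bud}.
It is defined by specializing Borel-Moore cycles as formal loops collide, in the factorization space of Kapranov and Vasserot \cite{KV}.
Budur works without curve classes and without a torus, and proves non-degeneracy when the mirror is smooth.
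Our multiplicity is a finite-dimensional counterpart of his specialization.

Several other ideas come from \cite{KY}.
Proposition \ref{prop:generic} is a form of the generic triviality of the log tangent bundle in \cite[\S3]{KY}.
Lemma \ref{lem:wall} condenses the inductive construction of walls in \cite[\S4]{KY}.
Proposition \ref{prop:convexity}(1) is a version of the convexity in \cite[\S15]{KY}.
Section \ref{sec:geometry} follows the strategy of degenerating to a union of toric varieties, as in \cite[\S19]{KY} and \cite{Bud}.
The idea of deducing non-degeneracy from the toric case is attributed in \cite{KY} to Hacking; see also \cite{Man,AB}.
Lemma \ref{lem:equation} is a local form of the description of cluster varieties by blowups in \cite{GHKbir}.
We prove directly everything that we use from these sources.
\end{remark}

\subsection{Outline of the paper}

In Section \ref{sec:setup} we describe $U$ in torus coordinates.
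In Section \ref{sec:curves} we reduce the counts to the system \eqref{eq:system}.
Section \ref{sec:limits} controls limits of solutions, and Section \ref{sec:collision} proves Theorem \ref{thm:collision}.
Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section \ref{sec:algebra}, and part (3) in Section \ref{sec:geometry}.
Beyond textbook material, the only external input is inversion of adjunction, which is needed for part (3) alone.

\medskip
\noindent\textbf{Conventions.}
Counts and curve classes are geometric, that is, taken over an algebraic closure of $k$.
They do not change under extension of algebraically closed fields.
So from now on we assume that all the data are defined over a countable algebraically closed field $k\subset\bbC$.
Points are complex points, and limits refer to the classical topology.
A point of an irreducible variety is \emph{generic} over a subfield of $\bbC$ if it lies on no proper closed subvariety defined over that subfield.
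For $c\in\Gm$ and $P\in M$, we write $c^P\in T$ for the value of the cocharacter $P$ at $c$.

\section{Log Calabi-Yau varieties in torus coordinates}\label{sec:setup}

In this section we find the equation that allows a curve to cross $U\setminus T$ (Lemma \ref{lem:equation}).
We also choose one regular function on $U$, from which all our finiteness statements will follow (Lemma \ref{lem:rho}).

Let $x_1,\dots,x_d$ be coordinates on $T$.
The form $\omega$ has at worst simple poles on a toric compactification of $T$, so after scaling $\omega=\bigwedge d\log x_i$.
The divisorial valuations along which this form has a pole are the toric ones.
Thus $\Sk(U,\bbZ)=M$, where $P\in M$ corresponds to the valuation
\[\nu_P\Big(\sum_{\ell\in M^\vee}c_\ell x^\ell\Big)=\min_{c_\ell\ne0}\br{\ell,P}.\]
As $T$ is affine, $U\setminus T$ is a divisor.
Let $\cE$ be the set of its components.
For $E\in\cE$ define $e_E\in M$ by $\br{\ell,e_E}=\ord_E(x^\ell)$.
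We have $e_E\ne0$, since otherwise $\ord_E$ would have a center on $T$.

\begin{lemma}\label{lem:equation}
For each $E\in\cE$ there is an irreducible $g_E\in k[T]$, involving only characters $\ell$ with $\br{\ell,e_E}=0$, with the following properties.
\begin{enumerate}
\item Let $f\colon(\bbC,0)\to U$ be a holomorphic germ which crosses $U\setminus T$ transversally at a smooth point lying on $E$. Then $f=t^{e_E}h$, where $h$ is a holomorphic germ in $T$ and $g_E(h(0))=0$.
\item Let $\Lambda$ be a $\bbC$-algebra, and $h\in T(\Lambda[[t]])$ with $g_E(h(0))=0$. Then $t^{e_E}h$ extends to a morphism $\Spec\Lambda[[t]]\to U$ which sends $t=0$ into $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the coordinates so that $e_E=(m,0,\dots,0)$ with $m>0$.
The map $\pi\coloneqq(x_2,\dots,x_d)$ to $\Gm^{d-1}$ is regular at the points of $E$ that lie on no other component of $U\setminus T$.
Let $V$ be the closure of the image of this part of $E$.
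Near a general point of $E$, a branch $u$ of $x_1^{1/m}$ is an equation for $E$, and
\[\omega=m\,u^{-1}du\wedge d\log x_2\wedge\dots\wedge d\log x_d .\]
Since $\omega$ is regular, $\pi|_E$ is not dominant.
So $V$ has codimension $c\ge1$.
Near the image of our general point, take local coordinates $(g_1,\dots,g_c,y)$ on $\Gm^{d-1}$ with $V=\{g_1=\dots=g_c=0\}$.
On $U$ we can write $g_i=uw_i$ with $w_i$ holomorphic, and then
\[\omega=(\text{unit})\cdot u^{c-1}\,du\wedge dw_1\wedge\dots\wedge dw_c\wedge dy .\]
Since $\omega$ has no zeros, $c=1$ and $(u,w_1,y)$ is a chart on $U$.
Let $g_E$ be the equation of the hypersurface $V$.
Then (1) holds, because $\pi(h(0))=\pi(f(0))\in V$.

For (2), let $L\in k[U]$.
The coefficients of the non-positive powers of $t$ in $L(t^{e_E}h)$ are regular functions of a finite jet of $h$, of order at least one.
As $U$ is affine, it suffices to show that on the hypersurface $g_E(h(0))=0$ of the jet space the polar coefficients vanish, and that the constant coefficient vanishes too if $L|_E=0$.
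This hypersurface is reduced and irreducible, so we may check this on a nonempty open subset in the classical topology.

Write a coordinate line $u=t$, $(w_1,y)=\text{const}$ of our chart as $t^{e_E}h^0$.
Let $h$ be a holomorphic germ with $g_E(h(0))=0$ whose jet is close to that of $h^0$.
The formulas
\[u=t\,x_1(h)^{1/m},\qquad w_1=g_1(\pi h)/u,\qquad y=y(\pi h)\]
define a holomorphic germ in the chart, centered on $E$.
This germ is $t^{e_E}h$, which gives the required vanishing.
\end{proof}

Let $\cI$ be the set of prime divisors of $Y$ contained in $Y\setminus T$.
Taking closures, we regard $\cE$ as a subset of $\cI$.
These divisors generate $\Pic Y$, so intersection numbers give an embedding $N_1(Y)\subset\bbZ^\cI$.
Define
\[\varphi\colon M\to\bbZ^\cI,\qquad \varphi(P)\coloneqq(\nu_P(G))_{G\in\cI},\]
where $\nu_P(G)$ is the valuation of a local equation of $G$ at the center of $\nu_P$ on $Y$.

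\begin{lemma}\label{lem:rho}
There is a nonzero $F\in k[U]$, vanishing on $U\setminus T$, such that the convex piecewise linear function $\rho(P)\coloneqq-\nu_P(F)$ satisfies:
\begin{enumerate}
\item $\rho(P)>0$ for all $P\ne0$;
\item if $\rho(P_1+P_2)=\rho(P_1)+\rho(P_2)$, then $\varphi(P_1+P_2)=\varphi(P_1)+\varphi(P_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L'$ is a general linear combination of Laurent polynomials $L_1,\dots,L_m$, then $\nu_P(L')=\min_i\nu_P(L_i)$ for all $P$.
Hence if $\cO_Y(G)$ is generated by the rational functions $L_i/L_0$, we have $\nu_P(G)=\nu_P(L_0)-\nu_P(L')$.
Every divisor on $Y$ is a difference of two such divisors.
So each coordinate of $\varphi$ is a difference of two functions of the form $P\mapsto\nu_P(\text{Laurent polynomial})$.
Let $L$ be the product of all the Laurent polynomials that occur.
Each of these functions is superadditive, so (2) holds whenever $L$ divides $F$ in $k[T]$.

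For $P\ne0$ the valuation $\nu_P$ has no center on $U$, because $\omega$ is regular on $U$.
So a general linear combination $F_1$ of generators of $k[U]$ has $\nu_P(F_1)<0$ for all $P\ne0$.
In other words, its Newton polytope contains $0$ in its interior.
Let $0\ne F_2\in k[U]$ vanish on $U\setminus T$.
Then $F\coloneqq F_1^aF_2^bL$ works for $a\gg b\gg0$.
\end{proof}

\section{Curves through a generic point}\label{sec:curves}

In this section we show that a rational curve through a generic point is rigid and transverse to $U\setminus T$.
We then express the numbers $\eta$ through the system \eqref{eq:system}.

\begin{definition}\label{def:curve}
Let $p_1,\dots,p_n\in\bbC$ be distinct, with $n\ge1$, and let $x\in T$ be generic over $k(p_1,\dots,p_n)$.
A \emph{curve through $x$} with \emph{punctures} $p_j$ is a morphism $f\colon\bbP^1\setminus\{p_1,\dots,p_n\}\to U$ with $f(\infty)=x$.
Near $p_j$ write $f=(t-p_j)^{P_j}h_j$, with $h_j$ a regular map to $T$.
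We call $P_j\in M$ the \emph{contact order} and $h_j(p_j)\in T$ the \emph{leading coefficient} at $p_j$.
A \emph{root} of $f$ is a point of $f^{-1}(U\setminus T)$.
Let $\Theta_U$ be the tangent sheaf.
A section of $f^*\Theta_U$ is \emph{logarithmic} if its coefficients in the invariant frame of $T$ are regular at all punctures.
\end{definition}

\begin{proposition}\label{prop:generic}
Let $f$ be a curve through $x$.
\begin{enumerate}
\item A logarithmic section which vanishes at $\infty$ is zero.
\item The leading coefficients of $f$ are generic over $k$.
\item At each root, $f$ crosses $U\setminus T$ transversally at a smooth point.
\end{enumerate}
\end{proposition}

\begin{proof}
Evaluating $\omega$ on $d$ logarithmic sections gives a regular function on $\bbP^1$, hence a constant.

Choose derivations $\partial_1,\dots,\partial_d$ of the field $\bbC$ over $k(p_1,\dots,p_n)$ such that the tangent vectors $\partial_ix$ form the invariant frame at $x$.
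Extend them to $\bbC(t)$ by $\partial_it=0$.
They preserve the ring of functions on the punctured line.
So the derivations $\partial_i\circ f^*$ of $k[U]$ define sections $v_i$ of $f^*\Theta_U$.
In the invariant frame $v_i=\partial_i\log f$, which equals $\partial_i\log h_j$ near $p_j$.
Thus the $v_i$ are logarithmic.
Evaluating at $\infty$ gives
\[\omega(v_1,\dots,v_d)\equiv1 .\]
By Cramer's rule, every logarithmic section is a constant linear combination of the $v_i$.
This gives (1).

The vectors $\partial_i\log(h_j(p_j))=v_i(p_j)$ are linearly independent.
Hence the coordinates of $h_j(p_j)$ are algebraically independent over $k$, which is (2).

Let $q$ be a root, and $V\subset U\setminus T$ the smallest closed $k$-subvariety containing $f(q)$.
Then $f(q)$ is generic on $V$, and so is a smooth point of $V$.
The vectors
\[\partial_i(f(q))=v_i(q)+(\partial_iq)\,f'(q)\]
are tangent to $V$, while the $v_i(q)$ span the tangent space of $U$.
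So $V$ is a divisor and $f'(q)$ is not tangent to it.
This gives (3).
\end{proof}

By (2), the initial form of a Laurent polynomial over $k$ cannot vanish at a leading coefficient.
Therefore
\begin{equation}\label{eq:order}
\ord_{p_j}(L\circ f)=\nu_{P_j}(L)\qquad\text{for all }L\in k(U)^*.
\end{equation}
By (3), each root maps to exactly one $E\in\cE$, called its \emph{type}.
The \emph{degree} $\alpha\in\bbN^\cE$ of $f$ records the number of roots of each type.
We put $\abs\alpha\coloneqq\sum\alpha_E$.

\begin{proposition}\label{prop:system}
Curves through $x$ with contact orders $\bP$ and degree $\alpha$ exist only if
\[\sum_jP_j+e(\alpha)=0\qquad\text{and}\qquad\abs\alpha\le\sum_j\rho(P_j).\]
Assume the first condition, and list the types $E_a$ according to $\alpha$.
Then these curves are exactly the maps \eqref{eq:product} in which the $q_a$ are distinct, differ from the $p_j$, and satisfy \eqref{eq:system}.
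At each such solution, the Jacobian of \eqref{eq:system} with respect to $q$ is invertible.
In particular there are finitely many such curves.
\end{proposition}

\begin{proof}
Each coordinate of $f$ is a rational function whose divisor and value at $\infty$ are known.
This gives the first condition and \eqref{eq:product}.
By \eqref{eq:order} the function $F\circ f$ has $\sum\rho(P_j)$ poles.
It vanishes at every root, which gives the second condition.
The description by \eqref{eq:system} follows from Lemma \ref{lem:equation}.

Let $\dot q$ be in the kernel of the Jacobian.
Then $q+\lambda\dot q$ solves \eqref{eq:system} over $\Lambda=\bbC[\lambda]/(\lambda^2)$.
Apply Lemma \ref{lem:equation}(2) with the local parameters $t-q_a-\lambda\dot q_a$.
It shows that \eqref{eq:product} defines a first order deformation of $f$ as a map to $U$.
The corresponding section of $f^*\Theta_U$ is $-\sum_a\dot q_ae_a/(t-q_a)$ in the invariant frame.
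It is logarithmic and vanishes at $\infty$, so it is zero.
As all $e_a\ne0$, we get $\dot q=0$.
\end{proof}

Take $p_1=0$, and let $p_2,\dots,p_n$ and the coordinates of $x$ be algebraically independent over $k$.
We define $N(\bP,\alpha)$ to be the number of curves in Proposition \ref{prop:system}.
Any two such choices differ by an automorphism of $\bbC$ over $k$, so the number is well defined.
It is symmetric in the $P_j$, since we can translate any puncture to $0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A curve through $x$ with a single puncture is constant.
\item $N(0,P_1,\dots,P_n,\alpha)=N(P_1,\dots,P_n,\alpha)$ for $n\ge1$.
\item $N(\bP,0)$ is $1$ if $\sum P_j=0$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the image under $df$ of the vector field $(t-p_1)\,d/dt$ is logarithmic and vanishes at $\infty$, so it is zero.
In (2), a curve extends across a puncture of contact order $0$.
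Conversely, if it extends across a puncture of contact order $P$, then $\rho(P)\le0$ by \eqref{eq:order}, so $P=0$.
Part (3) is the case of Proposition \ref{prop:system} without roots.
\end{proof}

Put $R'\coloneqq\bbZ[\bbZ^\cI]\supset R$ and $A'\coloneqq A\otimes_RR'\supset A$.
The elements $\vartheta_P\coloneqq z^{-\varphi(P)}\theta_P$ form a basis of $A'$.
We set $\br{\ }_1\coloneqq\Trace$ and extend all the forms $R'$-linearly.

\begin{lemma}\label{lem:comparison}
A curve through $x$ with contact orders $\bP$ and degree $\alpha$ has class $\sum_j\varphi(P_j)+\alpha$ on $Y$.
For all $n\ge1$ we have
\[\br{\vartheta_{P_1},\dots,\vartheta_{P_n}}_n=\sum_{\alpha\in\bbN^\cE}N(\bP,\alpha)\,z^\alpha .\]
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:order} and Proposition \ref{prop:generic}(3).
For $n=1$ the second is Lemma \ref{lem:basic}(1).
For $n\ge2$, the data $((p_1,\dots,p_n,\infty),x)$ used to define $N$ give a generic point of $\cM_{0,n+1}\times U$.
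Every point in the fiber of $\Phi$ over it is a curve through $x$.

Let $f$ be any curve through $x$, with contact orders $P_j'$, and extend it to a map $\bbP^1\to\tY$.
By \eqref{eq:order}, $f(p_j)$ is a generic point of the center of $\nu_{P_j'}$.
If $P_j'=0$, this center is $\tY$.
Otherwise $\omega$, a section of $K_{\tY}+\tD$, has a pole along $\nu_{P'_j}$.
The center is then a log canonical center of $(\tY,\tD)$, that is, a closed stratum of $\tD$.
Hence $f(p_j)\in U$ if and only if $P_j'=0$.
Likewise $f$ meets $D_j^\circ$ at $p_j$ with multiplicity $m_j$ if and only if $P'_j=m_j\ord_{D_j}$.
So the incidence conditions in Definition \ref{def:eta} say exactly that $P'_j=P_j$ for all $j$.

A tangent vector to the fiber of $\Phi$ is a section of $f^*\Theta_{\tY}(-\log\tD)$ vanishing at $\infty$.
It is logarithmic, because $\tD$ and $\tY\setminus T$ agree near each $f(p_j)$.
So it is zero, and the fiber is reduced.
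\end{proof}

\section{Walls and limits of curves}\label{sec:limits}

In this section we study how solutions of \eqref{eq:system} can degenerate.
The main point is Proposition \ref{prop:scale}: roots that fall into a collision of two punctures do so at least as fast as the punctures approach each other.

Let $\val\colon K^*\to\Gamma$ be a valuation on a field.
We say that a pair $(\xi,e)\in(M\otimes\Gamma)\times M$ \emph{lies on a wall} if some nonzero $\ell\in M^\vee$ annihilates both $\xi$ and $e$.

\begin{lemma}\label{lem:wall}
Let $J$ be a nonempty finite set and $\xi\in M\otimes\Gamma$.
For $a\in J$, let $q_a\in K$ be distinct and let $e_a\in M$ be arbitrary.
Suppose that for every $a\in J$ the pair
\[\Big(\xi+\sum_{b\ne a}\val(q_a-q_b)\,e_b,\ e_a\Big)\]
lies on a wall.
Then so does $(\xi,\sum_ae_a)$.
\end{lemma}

\begin{proof}
We use induction on $\abs J$, the case $\abs J=1$ being trivial.
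Choose $a\ne b$ with $s\coloneqq\val(q_a-q_b)$ maximal.
Then $\val(q_a-q_c)=\val(q_b-q_c)$ for all other $c$.
Put $\zeta\coloneqq\xi+\sum_{c\ne a,b}\val(q_a-q_c)e_c$.
By hypothesis there are nonzero $\ell_a,\ell_b$ such that $\ell_a$ annihilates $e_a$ and $\zeta+se_b$, while $\ell_b$ annihilates $e_b$ and $\zeta+se_a$.
So both annihilate $\zeta+s(e_a+e_b)$.

Some nonzero integer combination $\ell$ of $\ell_a$ and $\ell_b$ annihilates $e_a+e_b$.
This is clear if they are independent, and if they are proportional we can take $\ell=\ell_a$.
Then $\ell$ annihilates $\zeta$ too.
Thus the hypothesis persists when we delete $b$ from $J$ and replace $e_a$ by $e_a+e_b$.
\end{proof}

Fix $P_1,P_2\in M$ and types $E_1,\dots,E_r\in\cE$.
Consider the system
\begin{equation}\label{eq:local}
g_a\Big(u_a\,q_a^{P_1}(q_a-\epsilon)^{P_2}\prod_{b\ne a}(q_a-q_b)^{e_b}\Big)=0,\qquad a=1,\dots,r,
\end{equation}
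in the unknowns $\epsilon\in\bbC$, $u_a\in T$, and distinct $q_a\in\bbC\setminus\{0,\epsilon\}$.
The value $\epsilon=0$ is allowed.

\begin{proposition}\label{prop:scale}
Let $r\ge1$, and let $u\in T$ be generic over $k$.
There is no sequence of solutions of \eqref{eq:local} along which all $q_a\to0$, all $u_a\to u$, and $\epsilon/\max_a\abs{q_a}\to0$.
\end{proposition}

\begin{proof}
Suppose there is one.
Passing to a subsequence and relabeling, we may assume $\epsilon/q_1\to0$.
In the coordinates $(\epsilon/q_1,(q_a),(u_a))$, the solutions form a locally closed algebraic set whose closure contains $(0,0,(u,\dots,u))$.
Hence there is a solution over $K=\bbC(\!(\lambda)\!)$ which specializes to this point at $\lambda=0$.

Since $u$ is generic, there is a valuation $\val_0\colon\bbC^*\to\bbR$, trivial on $k$, whose values on the coordinates of $u$ are linearly independent over $\bbQ$.
Order $\Gamma=\bbR^2$ lexicographically, and define a valuation on $K$ by
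\[\val(c\lambda^m+\text{higher terms})\coloneqq(m,\val_0c).\]
It induces a map $T(K)\to M\otimes\Gamma$, which sends every $u_a$ to $y\coloneqq(0,\val_0u)$.

Let $s\coloneqq\min_a\val(q_a)$, attained at $a_0$.
Then $s<\val(\epsilon)$, and the first coordinate of $s$ is positive.
Let $J\coloneqq\{a\mid\val(q_a-q_{a_0})>s\}$, which contains $a_0$.
For $a\in J$ and $b\notin J$, the elements $q_a$, $q_a-\epsilon$ and $q_a-q_b$ all have valuation $s$.
So for $a\in J$ the argument of $g_a$ in \eqref{eq:local} has valuation
\[y+sP+\sum_{b\in J\setminus a}\val(q_a-q_b)\,e_b,\qquad\text{where } P\coloneqq P_1+P_2+\sum_{b\notin J}e_b .\]
Since $g_a$ vanishes on this argument, two of its terms have the same valuation.
The coefficients of $g_a$ lie in $k$, and its exponents annihilate $e_a$.
So the hypothesis of Lemma \ref{lem:wall} holds with $\xi=y+sP$.

We obtain $\ell\ne0$ with $\br{\ell,y}+s\br{\ell,P}=0$.
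The first coordinate of this equation gives $\br{\ell,P}=0$.
The second then gives $\br{\ell,\val_0u}=0$, contrary to the choice of $\val_0$.
\end{proof}

Let $\Delta$ be an open disk or all of $\bbC$.
A \emph{local solution} on $\Delta$ is a map
\[f=h\prod_j(t-p_j)^{P_j}\prod_a(t-q_a)^{e_a},\]
where $h\colon\Delta\to T$ is holomorphic, the points $p_j,q_a\in\Delta$ are distinct, and the $a$-th equation of \eqref{eq:system} holds with $h(q_a)$ in place of $x$.
By Lemma \ref{lem:equation}(2), it is a holomorphic map $\Delta\setminus\{p_j\}\to U$ with $f(q_a)\in E_a$.

\begin{lemma}\label{lem:limit}
Consider a sequence of local solutions with fixed $P_j$ and $E_a$.
Assume that $p_j\to\bar p_j\in\Delta$ and $q_a\to\bar q_a\in\Delta$, and that $h$ tends locally uniformly to $\bar h\colon\Delta\to T$.
Put $\bar f\coloneqq\bar h\prod(t-\bar p_j)^{P_j}\prod(t-\bar q_a)^{e_a}$ and $\Delta^*\coloneqq\Delta\setminus\{\bar p_j\}$.
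\begin{enumerate}
\item $\bar f$ is a holomorphic map $\Delta^*\to U$, and $\bar f(\bar q_a)\in E_a$ whenever $\bar q_a\in\Delta^*$.
\item Suppose that $\bar f$ is the restriction of a curve through $x$ whose punctures in $\Delta$ are the $\bar p_j$. Then the $\bar q_a$ that lie in $\Delta^*$ are pairwise distinct. Moreover, no $\bar q_a$ equals a puncture that is the limit of only one $p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $U$ as a closed subvariety of an affine space.
On a small circle around any point of $\Delta^*$, the maps $f$ converge uniformly to $\bar f$.
By the maximum principle they converge uniformly inside the circle as well.
This gives (1).

In (2), $\bar f$ crosses $U\setminus T$ transversally by Proposition \ref{prop:generic}(3).
By Hurwitz's theorem, only one $q_a$ tends to each crossing.
Next suppose that some roots and exactly one $p_j$ tend to $\bar p_j$.
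Translate $p_j$ to $0$, shrink $\Delta$, and absorb the factors of all the other points into $h$.
Then the values $u_a\coloneqq h(q_a)$ tend to the leading coefficient of $\bar f$ at $\bar p_j$, which is generic by Proposition \ref{prop:generic}(2).
This contradicts Proposition \ref{prop:scale}, applied with $\epsilon=0$ and the pair $(P_j,0)$.
\end{proof}

\section{Structure constants and the collision formula}\label{sec:collision}

In this section we define the structure constants and prove Theorem \ref{thm:collision}.

Fix $P_1,P_2\in M$ and $\alpha\in\bbN^\cE$.
Put $r\coloneqq\abs\alpha$, and list types $E_1,\dots,E_r$ according to $\alpha$.
Let $W$ be the vector space of polynomial maps $\bbC\to\bbC^d\supset T$ of degree less than $r$.
Let $Z^\circ\subset\bbC\times\bbC^r\times W$ be the set of $(\epsilon,q,w)$ such that $0,\epsilon,q_1,\dots,q_r$ are distinct, the values $u_a\coloneqq w(q_a)$ lie in $T$, and \eqref{eq:local} holds.

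By Lagrange interpolation, we can use the $r$ arguments of the $g_a$ as coordinates in place of $w$.
This identifies $Z^\circ$ with the product of an open subset of $\bbC^{1+r}$ and the $r$ hypersurfaces $\{g_a=0\}\subset T$.
So the closure $Z$ of $Z^\circ$ is an irreducible variety of dimension $1+rd=1+\dim W$.

\begin{definition}\label{def:chi}
Let $\mu$ be the multiplicity of $W_0\coloneqq\{0\}\times\{0\}\times W$ in the divisor of the function $\epsilon$ on $Z$.
It is zero if $W_0\not\subset Z$.
We set
\[\chi(P_1,P_2,\alpha)\coloneqq\mu\Big/\prod_{E\in\cE}\alpha_E!\,.\]
In particular $\chi(P_1,P_2,0)=1$.
\end{definition}

Fix $n\ge2$ and $P_3,\dots,P_n\in M$.
Choose $p_3,\dots,p_n$ and the coordinates of $x$ algebraically independent over $k$.
Call $\epsilon\in\bbC$ \emph{general} if it is transcendental over $k(p_3,\dots,p_n,x)$; this excludes countably many values.
For general $\epsilon$, let $H_\epsilon$ be the set of curves through $x$ with contact orders $P_1,\dots,P_n$ at $0,\epsilon,p_3,\dots,p_n$.
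A curve in $H_\epsilon$ of degree $\delta$ is determined by its \emph{root configuration}, a point of $\prod_E\Sym^{\delta_E}\bbC$.

Let $f_0$ be a curve through $x$ with contact orders $P_1+P_2+e(\alpha),P_3,\dots,P_n$ at $0,p_3,\dots,p_n$.
Let $\sigma(\alpha,f_0)$ be the configuration formed by the roots of $f_0$ together with $\alpha_E$ points of type $E$ at the origin, for every $E$.

\begin{proposition}\label{prop:local}
Let $V$ be a sufficiently small neighborhood of $\sigma(\alpha,f_0)$.
For all general $\epsilon$ that are small enough in terms of $V$, exactly $\chi(P_1,P_2,\alpha)$ curves in $H_\epsilon$ have root configuration in $V$.
\end{proposition}

\begin{proof}
\emph{Step 1: eliminating the distant roots.}
Write $q=(q_1,\dots,q_r)$ for the roots near $0$, and $q'$ for those near the roots of $f_0$.
The equations of \eqref{eq:system} attached to $q'$ are holomorphic in $(\epsilon,q,q')$ near our configuration.
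At $(\epsilon,q)=0$ they become the equations for $f_0$.
By Proposition \ref{prop:system} and the implicit function theorem, they determine $q'$ as a holomorphic function of $(\epsilon,q)$ near $0$.
Substituting this function in \eqref{eq:product} gives rational maps
\[f_{\epsilon,q}=h_{\epsilon,q}\cdot t^{P_1}(t-\epsilon)^{P_2}\prod_{a=1}^r(t-q_a)^{e_a}.\]
They send $\infty$ to $x$, and they are regular maps to $U$ away from the punctures and the $q_a$.
The factor $h_{\epsilon,q}$ maps a neighborhood of a fixed closed disk $\overline\Delta$ around $0$ to $T$, and it depends holomorphically on $(\epsilon,q)$.
If $r=0$ we are done, so assume $r\ge1$.

Divide each coordinate of $h_{\epsilon,q}$ with remainder:
\[h_{\epsilon,q}=w_{\epsilon,q}+b_{\epsilon,q}\prod_a(t-q_a),\qquad w_{\epsilon,q}\in W .\]
By Weierstrass division, $w_{\epsilon,q}$ is holomorphic in $(\epsilon,q)$.
It agrees with $h_{\epsilon,q}$ at each $q_a$.
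So for $\epsilon\neq0$, the remaining conditions of Proposition \ref{prop:system} say that $(\epsilon,q,w_{\epsilon,q})\in Z^\circ$.
Each curve arises from $\prod\alpha_E!$ labelings $q$.
We must therefore show that this condition has $\mu$ small solutions $q$, and that they tend to $0$ with $\epsilon$.

\emph{Step 2: a branched covering of degree $\mu$.}
Put $o\coloneqq(0,0,w_{0,0})\in W_0$.
If $o\notin Z$, then $\mu=0$ and there are no small solutions.
So assume $o\in Z$.

We claim that $Z\cap\{\epsilon=0\}\subset W_0$ near $o$.
If not, there are points of $Z$ with $\epsilon=0$ and $q\ne0$ tending to $o$.
Approximating them, we find points of $Z^\circ$ tending to $o$ with $\epsilon/\max\abs{q_a}\to0$.
Along this sequence every $w(q_a)$ tends to $w_{0,0}(0)=h_{0,0}(0)$.
This is the leading coefficient of $f_0$ at $0$, so it is generic.
This contradicts Proposition \ref{prop:scale}.

Thus the divisor of $\epsilon$ on $Z$ is $\mu[W_0]$ near $o$.
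Consider the holomorphic map defined near $o$ by
\[\pi\colon Z\to\bbC\times W,\qquad(\epsilon,q,w)\mapsto(\epsilon,\ w-w_{\epsilon,q}).\]
By the claim, $o$ is an isolated point of its fiber.
The source and the target have the same pure dimension.
So $\pi$ restricts to a finite branched covering from a neighborhood of $o$ onto a ball around $0$, with $\pi^{-1}(0)=\{o\}$.
It maps $W_0$ isomorphically to $\{\epsilon=0\}$.
The projection formula $\pi_*\divisor(\epsilon)=\deg(\pi)\divisor(\epsilon)$ now gives $\deg\pi=\mu$.

The points of $\pi^{-1}(\epsilon,0)$ tend to $o$ as $\epsilon\to0$.
It remains to show, for small general $\epsilon$, that they lie in $Z^\circ$ and that $\pi$ is a local isomorphism at each of them.

\emph{Step 3: the fiber over $(\epsilon,0)$.}
Let $(\epsilon,q,w_{\epsilon,q})$ be a point of this fiber.
It is the limit of a sequence of points $(\epsilon^*,q^*,w^*)\in Z^\circ$.
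The maps
\[h^*\coloneqq w^*+b_{\epsilon,q}\prod_a(t-q_a^*)\]
converge to $h_{\epsilon,q}$ uniformly on $\overline\Delta$, so they eventually take values in $T$.
They satisfy $h^*(q_a^*)=w^*(q_a^*)$.
So they define local solutions on $\Delta$, with punctures $0,\epsilon^*$, whose limit is $f_{\epsilon,q}$.
By Lemma \ref{lem:limit}(1), $f_{\epsilon,q}$ is a curve through $x$ with punctures $0,\epsilon,p_3,\dots,p_n$.
By Lemma \ref{lem:limit}(2), the points $0,\epsilon,q_1,\dots,q_r$ are distinct.
Hence our point lies in $Z^\circ$, and $f_{\epsilon,q}\in H_\epsilon$.

By Proposition \ref{prop:system}, the Jacobian of the full system in $(q,q')$ is invertible at $f_{\epsilon,q}$.
After eliminating $q'$, the Jacobian in $q$ of the remaining $r$ equations is therefore invertible.
These are the $r$ equations of $Z^\circ$, restricted to $w=w_{\epsilon,q}$.
So, in the coordinates $(\epsilon,q,w-w_{\epsilon,q})$, the equations of $Z^\circ$ locally determine $q$ as a holomorphic function of the other coordinates.
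Thus $\pi$ is a local isomorphism at our point.
\end{proof}

The proposition applies in particular to $n=3$, $Q\coloneqq P_1+P_2+e(\alpha)$, $P_3=-Q$ and
\begin{equation}\label{eq:line}
f_0=x\,t^Q(t-p_3)^{-Q}.
\end{equation}
This shows that every $\chi(P_1,P_2,\alpha)$ is a non-negative integer.

\begin{proof}[Proof of Theorem \ref{thm:collision}]
There are finitely many pairs $(\alpha,f_0)$ with $f_0$ of degree $\alpha'=\delta-\alpha$, and their configurations $\sigma(\alpha,f_0)$ are distinct.
Take a sequence of general $\epsilon\to0$ and of curves $f\in H_\epsilon$ of degree $\delta$.
By Proposition \ref{prop:local}, it suffices to show that the root configurations of a subsequence converge to some $\sigma(\alpha,f_0)$.

First, the roots stay bounded.
Otherwise $c\coloneqq\max\abs{q_a}\to\infty$ along a subsequence.
The rescaled maps
\[f(ct)=x\prod_j(t-p_j/c)^{P_j}\prod_a(t-q_a/c)^{e_a}\]
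are local solutions on $\bbC$ whose punctures all tend to $0$.
Along a further subsequence their roots converge, and one of the limits lies on the unit circle.
By Lemma \ref{lem:limit}(1), the limit map is a curve through $x$ which has a single puncture and meets $U\setminus T$.
This contradicts Lemma \ref{lem:basic}(1).

So we may assume that all the roots converge in $\bbC$.
Let $\alpha$ count those that tend to $0$.
By Lemma \ref{lem:limit}(1), the limit $f_0$ is a curve through $x$ with punctures $0,p_3,\dots,p_n$.
By Lemma \ref{lem:limit}(2), the other roots have distinct limits, which differ from $p_3,\dots,p_n$.
These limits are thus the roots of $f_0$, with the same types.
The contact orders of $f_0$ are $P_1+P_2+e(\alpha),P_3,\dots,P_n$, and the configurations converge to $\sigma(\alpha,f_0)$.
\end{proof}

\begin{example}
Let $U=\{x_1x_1'=1+x_2\}\subset\bbA^2\times\Gm$ and $T=\{x_1\neq0\}$.
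There is one divisor $E$, with $e_E=(1,0)$ and $g_E=1+x_2$.
For $P_1=(0,1)$ and $P_2=(0,-1)$, the equations of $Z^\circ$ say that the $q_a$ are distinct zeros of $t(1+w_2(t))-\epsilon$.
For general $w$, exactly one zero tends to $0$ with $\epsilon$.
Hence $\chi(P_1,P_2,\alpha)$ is $1$ for $\alpha=0,1$ and is $0$ otherwise.
In the notation of the next section, this is the exchange relation $\vartheta_{(0,1)}\vartheta_{(0,-1)}=1+z^E\vartheta_{(1,0)}$.
\end{example}

\section{Non-degeneracy, associativity and finite generation}\label{sec:algebra}

In this section we prove parts (1) and (2) of Theorem \ref{thm:main}.
We first check that the structure constants give finite sums with coefficients in $R$.

\begin{proposition}\label{prop:convexity}
Suppose $\chi(P_1,P_2,\alpha)\ne0$, and put $Q\coloneqq P_1+P_2+e(\alpha)$. Then:
\begin{enumerate}
\item $\rho(Q)+\abs\alpha\le\rho(P_1)+\rho(P_2)$;
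\item the vector $\gamma\coloneqq\varphi(P_1)+\varphi(P_2)+\alpha-\varphi(Q)$ lies in $\NE(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f_0$ as in \eqref{eq:line}.
Proposition \ref{prop:local} gives a sequence of curves $f\in H_\epsilon$ of degree $\alpha$, with $\epsilon$ and all the roots tending to $0$.
They converge to $f_0$ away from $0$ and $p_3$.

On a small circle around $0$, the function $F\circ f_0$ has winding number $-\rho(Q)$ by \eqref{eq:order}.
The same then holds for $F\circ f$ when $\epsilon$ is small.
Inside the circle, $F\circ f$ has $\rho(P_1)+\rho(P_2)$ poles and at least $\abs\alpha$ zeros.
This gives (1).

By Lemma \ref{lem:comparison}, $\gamma$ is the class of $f$ minus the class of $f_0$.
The graphs of the maps $f$ in $\bbP^1\times Y$ have constant degree.
By compactness of the Chow variety, a subsequence converges to an effective cycle in the same numerical class.
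This cycle contains the graph of $f_0$.
Removing that graph and projecting to $Y$, we get an effective cycle of class $\gamma$.
\end{proof}

Define an $R'$-bilinear product on $A'$ by
\begin{equation}\label{eq:multiplication}
\vartheta_{P_1}\vartheta_{P_2}\coloneqq\sum_\alpha\chi(P_1,P_2,\alpha)\,z^\alpha\,\vartheta_{P_1+P_2+e(\alpha)}.
\end{equation}
The sum is finite by Proposition \ref{prop:convexity}(1), since $\rho\ge0$.
In the original basis it reads $\theta_{P_1}\theta_{P_2}=\sum_\alpha\chi(P_1,P_2,\alpha)z^\gamma\theta_Q$.
So the product preserves $A$, by Proposition \ref{prop:convexity}(2).
By Lemma \ref{lem:comparison}, the collision formula becomes
\begin{equation}\label{eq:contraction}
\br{a_1,a_2,a_3,\dots,a_n}_n=\br{a_1a_2,a_3,\dots,a_n}_{n-1}\qquad(n\ge2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Grade $R'$ by the sum of the coordinates indexed by $\cE$.
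By Lemmas \ref{lem:comparison} and \ref{lem:basic}(3), $\br{\vartheta_Q,\vartheta_{-P}}_2$ equals the Kronecker symbol $\delta_{PQ}$ plus terms of positive degree.
Let $a=\sum c_Q\vartheta_Q\in A$ be nonzero.
Let $m$ be the least degree of a term of any $c_Q$, and suppose it occurs in $c_P$.
Then $\br{a,\vartheta_{-P}}_2$ and $c_P$ have the same part of degree $m$.
So $\br{a,\theta_{-P}}_2\ne0$.
By Lemma \ref{lem:basic}(2), also $\br{a,\theta_{-P},\theta_0,\dots,\theta_0}_n\ne0$.
\end{proof}

For finite generation we use the filtration by $\rho$.
Introduce a variable $\tau$ of degree one, and set
\[\cA\coloneqq\bigoplus_{m\ge\rho(P)}R\,\theta_P\tau^m\subset A[\tau],\qquad
S\coloneqq\bbZ\big[\{(P,m)\in M\times\bbZ\mid m\ge\rho(P)\}\big].\]
By Proposition \ref{prop:convexity}(1), $\cA$ is closed under multiplication.
The ring $S$ is the ring of lattice points of a rational polyhedral cone, so it is finitely generated.
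We grade it by $m$, and we write $\tau\in S$ for the monomial $(0,1)$.

\begin{lemma}\label{lem:graded}
There is a graded isomorphism $\cA/\tau\cA\simeq R\otimes(S/\tau S)$ compatible with the products.
\end{lemma}

\begin{proof}
Both sides have a basis indexed by the pairs $(P,\rho(P))$.
In the product of two basis elements on the left, only the terms with $\rho(Q)=\rho(P_1)+\rho(P_2)$ survive.
For such a term $\alpha=0$ by Proposition \ref{prop:convexity}(1).
Then $Q=P_1+P_2$ and $\chi=1$, and $\gamma=0$ by Lemma \ref{lem:rho}(2).
This is the multiplication rule on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By \eqref{eq:contraction} and Lemma \ref{lem:basic}(2), for all $a,b,c,c'\in A$ we have
\[\br{ab,c}_2=\br{a,b,c}_3,\qquad\br{(ab)c,c'}_2=\br{a,b,c,c'}_4,\qquad\br{\theta_0a,c}_2=\br{a,c}_2 .\]
The forms are symmetric and $\br{\ }_2$ is non-degenerate.
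So the product is commutative and associative, with unit $\theta_0$.
Iterating \eqref{eq:contraction} gives $\br{a_1,\dots,a_n}_n=\Trace(a_1\cdots a_n)$.
Any associative product with this trace property satisfies the first displayed identity, and is determined by it.
This proves uniqueness.

By Lemma \ref{lem:graded}, the $R$-algebra $\cA/\tau\cA$ has finitely many homogeneous generators.
By induction on the degree, their lifts together with $\tau$ generate $\cA$.
Hence $A=\cA/(\tau-1)$ is finitely generated.
\end{proof}

\section{Geometry of the fibers}\label{sec:geometry}

In this section we prove part (3) of Theorem \ref{thm:main}.
By Lemma \ref{lem:graded}, every fiber degenerates to the boundary of one fixed affine toric variety.
We transfer the properties of that boundary using the following known results.
Here $\kappa$ is a field of characteristic zero, and we abbreviate (semi-)log-canonical to (s)lc.

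\begin{enumerate}
\item[(a)] The $\kappa$-algebra of the lattice points of a pointed rational polyhedral cone is normal and Cohen-Macaulay. Its graded canonical module is the ideal spanned by the interior points \cite[Theorem 6.3.5]{BH}. Its spectrum and the reduced toric boundary form an lc pair \cite[\S11.4]{CLS}.
\item[(b)] Let $G$ be a finitely generated $\bbN$-graded algebra with $G_0=\kappa$, and $\tau\in G_1$ a nonzerodivisor. Then $G$ is Gorenstein with graded canonical module $G(-1)$ if and only if $G/\tau G$ is Gorenstein with graded canonical module $G/\tau G$ \cite[\S3.6]{BH}.
\item[(c)] (Inversion of adjunction.) Let $C$ be a Gorenstein $\kappa$-scheme, flat and of finite type over $\bbA^1$, with reduced fiber $C_0$ over $0$. Then $C_0$ is slc if and only if $(C,C_0)$ is slc near $C_0$. See \cite[Definition--Theorem 2.3]{Kol}, which builds on \cite{Kaw}, and compare \cite[Lemma 2.10]{Pat}.
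\item[(d)] For a flat morphism of finite presentation, the points of the source at which the fiber is geometrically normal form an open set \cite[Th\'eor\`eme 12.1.6]{EGA}.
\end{enumerate}
We also use that, for $G$ as in (b), the only $\Gm$-invariant open subset of $\Spec G$ containing the vertex is $\Spec G$ itself.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The family is flat because $A$ is a free $R$-module.
Let $\kappa$ be the residue field at a point of $\Spec R_\bbQ$, and put
\[X\coloneqq\Spec(A\otimes_R\kappa),\qquad C\coloneqq\Spec(\cA\otimes_R\kappa),\qquad C_0\coloneqq\{\tau=0\}\subset C .\]
By Lemma \ref{lem:rho}(1), the degree zero part of $\cA\otimes_R\kappa$ is $\kappa$.
We have $C\setminus C_0=X\times\Gm$.

\emph{All fibers.}
Since $\rho$ takes integer values on $M$, the interior lattice points of the cone defining $S$ are those with $m\ge\rho(P)+1$.
They span the ideal $\tau S$.
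By (a), $S_\kappa$ is Gorenstein with canonical module $S_\kappa(-1)$, and $\tau$ cuts out the reduced toric boundary.
By Lemma \ref{lem:graded}, this boundary is isomorphic to $C_0$.
Applying (b) and (c) to $S_\kappa$, we see that $C_0$ is Gorenstein and slc of dimension $d$, and that its canonical module is free on a generator of degree zero.

Now apply (b) and (c) in the other direction, to $\cA\otimes_R\kappa$.
We find that $C$ is Gorenstein of pure dimension $d+1$, with canonical module free on a generator of degree one.
Moreover $(C,C_0)$ is slc near the vertex, and hence everywhere.
Restricting to $X\times\Gm$, we conclude that $X$ is Gorenstein, slc and $K$-trivial, of pure dimension $d$.

\emph{Normality of the generic fiber.}
By \eqref{eq:multiplication}, the free module
\[\cB\coloneqq\bigoplus_{m\ge\rho(P)}\bbQ[\bbN^\cE]\,\vartheta_P\tau^m\]
is a graded algebra over the polynomial ring $\bbQ[\bbN^\cE]$.
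It is finitely generated by the same argument as for $\cA$.
Its fiber over the origin is $S_\bbQ$, which is geometrically normal.
By (d), its generic fiber is geometrically normal at the vertex, and hence everywhere.
The algebras $\cA$ and $\cB$ become equal over the fraction field of $R'$.
So when $\kappa$ is the fraction field of $R$, as we assume from now on, the cone $C$ is geometrically normal.
Being connected, it is integral.
Thus $(C,C_0)$ and $X$ are lc.

\emph{The generic fiber is log Calabi-Yau.}
Let $\oX\coloneqq\Proj(\cA\otimes_R\kappa)$.
It is a normal projective compactification of $X$, with reduced boundary divisor $\partial X$ supported on $\{\tau=0\}$.
We show that $(\oX,\partial X)$ is lc and that $K_{\oX}+\partial X\sim0$.

Dividing the generator of the canonical module of $C$ by $\tau$ gives a $\Gm$-invariant top form with divisor $-C_0$.
It can be written $\omega_X\wedge d\log\tau$ for a volume form $\omega_X$ on $X$.
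Let $a$ be a nonzero homogeneous function on $C$ of degree $m>0$, and put $V\coloneqq\{a=1\}\subset C$.
The projection $\pi\colon V\to\oX$ is the quotient by the $m$-th roots of unity, onto the chart $\{a\ne0\}$.
The action map $V\times\Gm\to C$ is \'etale.
It pulls our form back to $\pi^*\omega_X\wedge d\log\lambda$, where $\lambda$ is the coordinate on $\Gm$.
Hence $(V,V\cap C_0)$ is lc and $\divisor(\pi^*\omega_X)=-(V\cap C_0)$.

If a prime divisor $G'$ over $V$ lies above a prime divisor $G$ over $\oX$ with ramification index $e$, then
\[1+\ord_{G'}(\pi^*\omega_X)=e\,(1+\ord_G\omega_X).\]
The charts $\{a\ne0\}$ cover $\oX$.
It follows that $\divisor(\omega_X)=-\partial X$, and that $\omega_X$ has at most a simple pole along every divisor over $\oX$.
This completes the proof.
\end{proof}

\begin{thebibliography}{GHK15}

\bibitem[AB]{AB} H.~Arg\"uz and P.~Bousseau, \emph{Fock-Goncharov dual cluster varieties and Gross-Siebert mirrors}, arXiv:2206.10584.

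\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Bud]{Bud} N.~Budur, \emph{Loops and mirrors}, arXiv:2611.14110.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[GHK11]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, arXiv:1106.4977v1.

\bibitem[GHK15]{GHKbir} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015), 137--175.

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem[Joh]{Joh} S.~Johnston, \emph{Comparison of non-archimedean and logarithmic mirror constructions via the Frobenius structure theorem}, arXiv:2204.00940.

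\bibitem[KV]{KV} M.~Kapranov and E.~Vasserot, \emph{Vertex algebras and the formal loop space}, Publ. Math. IH\'ES 100 (2004), 209--269.

\bibitem[Kaw]{Kaw} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007), 129--133.

\bibitem[KWY]{KWY} S.~Keel, L.~White and T.~Y.~Yu, \emph{Log Calabi-Yau mirror symmetry and non-archimedean disks}, arXiv:2411.04067.

\bibitem[KY]{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, Ann. of Math. (2) 198 (2023), 419--536; arXiv:1908.09861.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[Man]{Man} T.~Mandel, \emph{Theta bases and log Gromov-Witten invariants of cluster varieties}, arXiv:1903.03042.

\bibitem[Pat]{Pat} Z.~Patakfalvi, \emph{Fibered stable varieties}, arXiv:1208.1787.

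\end{thebibliography}

\end{document}
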